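# A Short Proof that Prices Make Auctions Robust to Aftermarkets

Claude

*Autonomous unpublished manuscript*

**Abstract.** When goods bought at auction can be resold, bidders change their bids, and welfare guarantees for the auction alone may fail. Babaioff, Immorlica, Li and Lucier showed that prices restore such guarantees under any voluntary, unsubsidized aftermarket. In every Bayes-Nash equilibrium, $(\alpha,\beta)$-balanced posted prices secure a $1/(1+\alpha\beta)$ fraction of the optimal welfare, and a uniform-price auction with a suitable reserve secures half. Their proofs couple the equilibrium with a resampled valuation profile. We give short proofs with no such coupling. One lemma reduces each guarantee to an inequality about a single fixed action profile in the primary market, and each inequality takes a few lines to check. The argument covers every reserve price at once, and the lemma also yields their guarantee for smooth auctions. Finally, we replace their example of a logarithmic loss without a reserve by a deterministic example with a linear loss.

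## 1 Introduction

Most welfare guarantees for auctions treat the auction's allocation as final. In markets such as the one for emission allowances it is not: winners can resell, and speculators bid in order to do so. Babaioff, Immorlica, Li and Lucier [2023], henceforth BILL, asked which ways of selling remain approximately efficient when the seller has no control over resale. We ask how little is needed to prove their answer.

**A Model of Aftermarkets.** Agents with independent private valuations take part in a primary mechanism, receive arbitrary signals, and then trade in a secondary market. The secondary market is only assumed to be a *trade mechanism*: participation is voluntary, and no money is injected. We write $W$ for the expected optimal welfare.

**The Main Theorem: Prices Protect Welfare.** BILL's central recommendation is to use prices, either posted or as an auction reserve. It rests on the following result (their Theorems 4 and 5), which we prove in full.

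**Theorem** (informal). For any trade mechanism, any signals and any Bayes-Nash equilibrium, the expected welfare is at least

- $W/(1+\alpha\beta)$, if the primary mechanism posts $(\alpha,\beta)$-balanced prices;
- $W/2$, if it is a uniform-price auction of $m$ units with reserve $W/(2m)$.

**Our Approach: Fix the Actions First.** BILL bound an agent's utility through a deviation built from a second, resampled valuation profile. The agent aims at her share of an optimal allocation for one hybrid of the two profiles. The supply open to her is estimated by running the equilibrium on the opposite hybrid, and a change of variables then separates the two. The argument is carried out for posted prices, again for the reserve, and a third time for an inexact reserve.

We use independence once, before looking at any particular mechanism. Lemma 1 says that it suffices to bound revenue plus expected deviation utility at each *fixed* action profile of the primary market. The unsold supply is then a constant, so there is nothing to decouple. The deviation can be the obvious one: ask for what you want at the going price.

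For the auction, the whole calculation is as follows. Suppose the reserve is $p$ and a fraction $q$ of the units goes unsold. Revenue is at least $(1-q)mp$. An agent who bids $p$ on every unit worth at least $p$ to her gets at least a $q$ fraction of the surplus she would get from unlimited supply at that price. These surpluses sum to at least $W-mp$ in expectation. The total is therefore at least $\min\{mp,\,W-mp\}$, which is $W/2$ at the suggested reserve. The bound for inexact reserves (BILL's Theorem 6) is the same formula.

**The Remaining Results.** Lemma 1 also gives BILL's guarantee for smooth auctions. That proof was already short, and we claim no new idea for it. We do simplify and strengthen their negative result for auctions without a reserve.

**Theorem** (informal). A uniform-price auction of $m$ units followed by a trade mechanism can have a perfect Bayesian equilibrium in undominated strategies that attains only a $2/m$ fraction of the optimal welfare.

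BILL obtain a fraction of order $1/\log m$. We do not revisit their side results on information acquisition and on two symmetric bidders. No outside result is used in any of our proofs.

### 1.1 Additional Related Work

**Prophet Inequalities.** Splitting welfare into revenue and surplus is the classical proof of the single-item prophet inequality [Samuel-Cahn, 1984; Kleinberg and Weinberg, 2012]. Feldman et al. [2015] extended it to combinatorial auctions. Dütting et al. [2020a] introduced $(\alpha,\beta)$-balanced prices and the resampling proof that BILL adapt. Ezra et al. [2017] showed that a single posted price secures half the welfare in multi-unit markets.

The closest precedents for our method are Dütting et al. [2020b] and Correa et al. [2024], who bound the welfare of posted prices by considering the worst set of sold items. These works concern buyers who purchase their favorite bundle and keep it. We take the worst case over action profiles instead, which lets the same idea handle sealed bids, speculation and resale.

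**Price of Anarchy.** Lemma 1 is a smoothness argument in the sense of Roughgarden [2012], Syrgkanis [2012] and Syrgkanis and Tardos [2013]; see also Hartline et al. [2015] for a related averaging over types. Our condition is required only on average over the prior, so it applies to mechanisms whose prices depend on the prior. The idea of deviating in the primary market and then opting out of the aftermarket is BILL's.

**Speculation.** Garratt and Tröger [2006] study bidders with no use value in single-item auctions with resale. Pagnozzi [2010] shows that a bidder in a uniform-price auction may reduce her demand to accommodate such speculators. This effect drives both BILL's example and ours.

## 2 Preliminaries

### 2.1 The Setting

**The Allocation Problem.** There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has a private valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Her utility is her value for the items she ends up with, minus her net payment. Valuations are independent across agents unless stated otherwise, and all expectations are assumed finite.

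For $R\subseteq M$, let $\mathrm{OPT}(\mathbf v,R)$ be the largest welfare of an allocation of items in $R$. Put
$$W(R)=\mathbb E_{\mathbf v}[\mathrm{OPT}(\mathbf v,R)],\qquad W=W(M).$$
In the *multi-unit* setting, $k$ units are worth $v_{i1}+\dots+v_{ik}$ to agent $i$, where $v_{i1}\ge\dots\ge v_{im}\ge0$.

**Mechanisms.** For an action profile $\mathbf a$ of the primary mechanism, $\mathrm{Rev}(\mathbf a)$ is the expected total payment. We write $u_i(\mathbf a;v_i)$ for the expected utility agent $i$ would have if the outcome were final. As usual, an agent can withdraw and receive utility $0$. Two formats are of particular interest.

- *Uniform-price auction with reserve $p$.* Each agent submits $m$ non-increasing bids, and bids below $p$ are discarded. The $m$ highest remaining bids win one unit each, or all of them win if fewer than $m$ remain. Ties are broken arbitrarily. The unit price is the larger of $p$ and the highest losing bid.
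- *Posted prices.* Agents arrive in an arbitrary fixed order, and each may buy a bundle $x$ of unsold items at price $p(x)$. An action is a *plan*, which specifies what to buy as a function of the earlier purchases.

**The Combined Market.** After the primary mechanism, agents observe the allocation, their own payments and arbitrary further signals. They then play a *trade mechanism*, defined by two properties:

- Each agent can *opt out*. Whatever the others do, this leaves her at least as well off as keeping her primary allocation.
- Its payments sum to a non-negative amount.

Equilibria are Bayes-Nash equilibria (BNE) of this two-stage game, possibly in mixed strategies. They include all perfect Bayesian equilibria.

### 2.2 Reduction to a Fixed Action Profile

A *deviation* $d_i$ assigns to each valuation $v_i$ a possibly randomized primary action $d_i(v_i)$. For a fixed primary action profile $\mathbf a$, define
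$$g_i(\mathbf a)=\mathbb E_{v_i}\big[u_i(d_i(v_i),\mathbf a_{-i};v_i)\big].$$

**Lemma 1.** *Let $\mu\ge1$. Suppose there are deviations such that*
$$\mu\,\mathrm{Rev}(\mathbf a)+\sum_i g_i(\mathbf a)\ \ge\ L\qquad\text{for every }\mathbf a.$$
*Then, for any signals and any trade mechanism, every BNE of the combined market has expected welfare at least $L/\mu$.*

*Proof.* Fix a BNE. Let $\hat{\mathbf a}$ be its random primary action profile, $U$ the agents' total expected utility, and $\mathrm{Wel}$ the expected welfare.

Agent $i$ could play $d_i(v_i)$ and then opt out. Since $\hat{\mathbf a}_{-i}$ is independent of $v_i$, this earns her at least $\mathbb E[g_i(\hat{\mathbf a})]$. Her equilibrium utility is no smaller. Summing over agents gives
$$U+\mu\,\mathbb E[\mathrm{Rev}(\hat{\mathbf a})]\ \ge\ L.\tag{1}$$
Welfare is utility plus payments, and aftermarket payments have a non-negative sum. Hence $\mathrm{Wel}\ge U+\mathbb E[\mathrm{Rev}(\hat{\mathbf a})]$. Also $U\ge0$, because agents can withdraw and opt out. So $\mu\,\mathrm{Wel}$ is at least the left side of (1). ∎

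The proofs of our welfare guarantees for prices, in Sections 5 and 6, use this lemma with $\mu=1$ and do not depend on Sections 3 and 4.

## 3 Welfare Loss without a Reserve

We first show that some protection against resale is needed. As in BILL, weak dominance between bids refers to the payoffs induced by play in the secondary market.

**Theorem 1.** *For every $m\ge2$, there is a uniform-price auction of $m$ units with no reserve, followed by a trade mechanism, that has a perfect Bayesian equilibrium of welfare $2W/m$ in which no bid is weakly dominated.*

**Example 1.** There are $m$ agents, and their valuations are commonly known. One is a *firm* with value $1$ for every unit. The other $m-1$ are *speculators* with value $0$. After the auction, if any speculators hold units, one of these holders is picked uniformly at random. She may offer a single unit to the firm at a take-it-or-leave-it price.

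This is a trade mechanism, since agents can decline to offer or to accept, and payments only pass between agents. Consider the following behavior. Every agent bids $e=(1,0,\dots,0)$. The chosen speculator asks for price $1$, and the firm accepts exactly the prices that are at most $1$.

Each agent wins one unit at price $0$, and the firm then buys a second unit. Welfare is $2$, while $W=m$. Theorem 1 thus follows from the next proposition, which is proved in Appendix A.

**Proposition 1.** *This behavior is a perfect Bayesian equilibrium. No agent's bid is weakly dominated, even by a randomized bid.*

**Discussion.** The loss is caused by resale. Without it, a speculator's only undominated bid is zero, and the firm takes all units for free. Unlike BILL's example, ours limits the volume of resale, as their model permits. In return it needs no value distributions, and no agent wins more than one unit.

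## 4 Welfare Guarantees from Smoothness

**Definition 1** [Syrgkanis and Tardos, 2013, in the form used by BILL]. A mechanism is *$(\lambda,\mu)$-smooth*, for $\lambda>0$ and $\mu\ge1$, if for every $\mathbf v$ there are randomized actions $D_i(\mathbf v)$ such that
$$\sum_i u_i(D_i(\mathbf v),\mathbf a_{-i};v_i)\ \ge\ \lambda\,\mathrm{OPT}(\mathbf v,M)-\mu\,\mathrm{Rev}(\mathbf a)\qquad\text{for every }\mathbf a.\tag{2}$$
It is *semi-smooth* [Lucier and Paes Leme, 2011] if, in addition, each $D_i$ depends only on $v_i$.

**Theorem 2** (BILL, Theorems 2 and 3). *If the primary mechanism is $(\lambda,\mu)$-smooth, then so is the combined market, and every BNE has expected welfare at least $(\lambda/\mu)W$. The same holds with semi-smoothness in place of smoothness, and in that case valuations may be correlated.*

The proof is in Appendix B. It amounts to averaging (2) over $\mathbf v$, which gives the hypothesis of Lemma 1.

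## 5 Welfare Guarantees from Balanced Prices

In this section the items may be distinct and the valuations are arbitrary.

**Definition 2** [Dütting et al., 2020a]. A price function $p^{\mathbf v}$ is *$(\alpha,\beta)$-balanced* for $\mathbf v$ if the following holds. For every allocation $\mathbf x$, with set of unallocated items $R$, and every allocation $\mathbf y$ of items in $R$,
$$\sum_i p^{\mathbf v}(x_i)\ge\frac{\mathrm{OPT}(\mathbf v,M)-\mathrm{OPT}(\mathbf v,R)}{\alpha},\qquad \sum_i p^{\mathbf v}(y_i)\le\beta\,\mathrm{OPT}(\mathbf v,R).$$
A mechanism *posts $(\alpha,\beta)$-balanced prices* if it posts $p=\frac{\alpha}{1+\alpha\beta}\mathbb E_{\mathbf v}[p^{\mathbf v}]$, where each $p^{\mathbf v}$ is $(\alpha,\beta)$-balanced for $\mathbf v$.

**Theorem 3** (BILL, Theorem 4). *Suppose the primary mechanism posts $(\alpha,\beta)$-balanced prices. Then, for any signals and any trade mechanism, every BNE has expected welfare at least $W/(1+\alpha\beta)$.*

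*Proof.* Let $c=1/(1+\alpha\beta)$, and let $d_i(v_i)$ be the plan that buys an available bundle maximizing value minus price. Fix a profile of plans $\mathbf a$, and let $R$ be the set it leaves unsold. Multiply the inequalities of Definition 2 by $\alpha c$ and take expectations. This gives
$$\mathrm{Rev}(\mathbf a)\ge c\,\big(W-W(R)\big),\qquad \sum_i p(y_i)\le(1-c)\,W(R)\ \text{ for every allocation $\mathbf y$ of items in }R.$$

If agent $i$ alone changes her plan, earlier purchases are unaffected, so all of $R$ is available to her. Given $\mathbf v$, take $\mathbf y$ to be an optimal allocation of $R$. Each agent could buy $y_i$, so
$$\sum_i u_i(d_i(v_i),\mathbf a_{-i};v_i)\ \ge\ \sum_i\big(v_i(y_i)-p(y_i)\big)\ \ge\ \mathrm{OPT}(\mathbf v,R)-(1-c)\,W(R).$$
Taking expectations yields $\sum_i g_i(\mathbf a)\ge c\,W(R)$. Hence $\mathrm{Rev}(\mathbf a)+\sum_i g_i(\mathbf a)\ge cW$, and Lemma 1 applies. ∎

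## 6 Uniform-Price Auctions with an Arbitrary Reserve

We return to the multi-unit setting. Write $t^+=\max\{t,0\}$, and let
$$S(p)=\sum_{i=1}^n\sum_{j=1}^m\mathbb E\big[(v_{ij}-p)^+\big].$$
This is the expected surplus the agents would get from unlimited supply at price $p$.

**Theorem 4.** *Suppose the primary mechanism is a uniform-price auction with reserve $p\ge0$. Then, for any signals and any trade mechanism, every BNE has expected welfare at least*
$$\min\{mp,\ S(p)\}\ \ge\ \min\{mp,\ W-mp\}.$$
*In particular, the reserve $p^*=W/(2m)$ guarantees $W/2$.*

*Proof.* We may assume $p>0$. The optimal welfare is a sum of $m$ marginal values, each of which satisfies $v_{ij}\le p+(v_{ij}-p)^+$. So $W\le mp+S(p)$, which is the displayed inequality.

Let $d_i(v_i)$ bid $p$ on each unit $j$ with $v_{ij}\ge p$, and $0$ on the others. Fix a bid profile $\mathbf a$, and let $z$ be the number of units it leaves unsold. Then $\mathrm{Rev}(\mathbf a)\ge(m-z)p$.

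Suppose agent $i$ alone switches to $d_i(v_i)$. Each unit she wins costs exactly $p$, since the price lies between the reserve and her bid, and is worth at least $p$ to her. If $z>0$, her rivals have at most $m-z$ bids that meet the reserve. So she wins either all the units she bid $p$ on or at least $z$ of them, and this is trivially true if $z=0$. Because her marginal values are non-increasing,
$$u_i(d_i(v_i),\mathbf a_{-i};v_i)\ \ge\ \sum_{j=1}^{z}(v_{ij}-p)^+\ \ge\ \frac zm\sum_{j=1}^{m}(v_{ij}-p)^+.$$
Taking expectations and summing over agents,
$$\mathrm{Rev}(\mathbf a)+\sum_i g_i(\mathbf a)\ \ge\ \Big(1-\frac zm\Big)mp+\frac zm\,S(p)\ \ge\ \min\{mp,\,S(p)\}.$$
Lemma 1 completes the proof. ∎

**Inexact Reserves.** The case $p=p^*$ is BILL's Theorem 5. Their results on estimation errors follow from the identity $\min\{mp,W-mp\}=W/2-m|p-p^*|$.

**Corollary 1.** *A reserve within $\epsilon$ of $p^*$ guarantees expected welfare $W/2-m\epsilon$. If an estimate $\psi$ satisfies $|\psi-W|\le\epsilon W$, then the reserve $\psi/(2m)$ guarantees $(1-\epsilon)W/2$.*

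**Other Formats.** The proof of Theorem 4 uses only that each unit costs at least the reserve and at most the bid that won it. It therefore covers any clearing-price rule with this property, as well as the discriminatory auction with a reserve. It also covers a posted price of $p$ per unit, with the deviation that buys every available unit worth at least $p$. This recovers BILL's multi-unit pricing guarantee with no need to verify balancedness.

## A Proof of Proposition 1

Valuations are commonly known, so beliefs play no role. The prescribed aftermarket play is optimal for both parties after every auction outcome. It gives $1$ to the chosen speculator and no gain to the firm.

Consequently, an agent who wins $x$ units at unit price $\pi$ has payoff at most $x(1-\pi)$. Equality holds for the firm. It also holds for a speculator who wins one unit and is the only speculator to win any.

**Equilibrium.** The equilibrium payoffs are positive. Consider a unilateral change of bid.

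- If the deviator wins nothing, she gets $0$.
- If she wins one unit, the allocation is unchanged and the price is no lower.
- If she wins two or more units, a rival's bid of $1$ loses. Then $\pi\ge1$ and her payoff is at most $0$.

So no deviation is profitable.

**No Weak Dominance.** Fix an agent, and suppose a possibly random bid $b$ does at least as well for her as $e$ against every profile of the others. We show that $b=e$ almost surely. Choose one rival, taking the firm if the agent is a speculator, and let all remaining agents bid zero.

First let the rival bid $1$ on $m-1$ units and $0$ on the last. The bid $e$ earns $1$. No bid earns more, because winning two units forces $\pi\ge1$. A bid with $b_2>0$ earns strictly less than $1$, because there are then at least $m+1$ positive bids and $\pi>0$. Hence $b=(b_1,0,\dots,0)$ almost surely.

Next let the rival bid $t>0$ on all $m$ units. A bid $(b_1,0,\dots,0)$ earns $1-t$ if $b_1>t$, earns $0$ if $b_1<t$, and yields one of these two outcomes in a tie. So $e$ earns $(1-t)^+$, and no such bid earns more. A bid earns strictly less when $t$ lies strictly between $b_1$ and $1$, so this event has probability zero. Letting $t$ range over the positive rationals shows that $b_1=1$ almost surely. ∎

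## B Proof of Theorem 2

In the combined market, let agent $i$ play $D_i(\mathbf v)$ and then opt out. Her utility is at least the corresponding term of (2), and the combined market's revenue is at least the primary revenue. So (2) holds for the combined market, and both smoothness and semi-smoothness are preserved.

For the welfare bound, let $d_i(v_i)$ draw $\mathbf v'_{-i}$ from the prior and play $D_i(v_i,\mathbf v'_{-i})$. By independence,
$$g_i(\mathbf a)=\mathbb E_{\mathbf v}\big[u_i(D_i(\mathbf v),\mathbf a_{-i};v_i)\big].$$
The expectation of (2) is therefore the hypothesis of Lemma 1 with $L=\lambda W$.

In the semi-smooth case, agent $i$ can play $D_i(v_i)$ itself and then opt out. Applying (2) at each realization of $(\mathbf v,\hat{\mathbf a})$ and taking expectations gives (1) with $L=\lambda W$, for any joint distribution of valuations. The rest of the proof of Lemma 1 does not use independence. ∎
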